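\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\newcommand{\ep}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title[Multiple packings and coverings by congruent balls]{Multiple packings and coverings by congruent balls: a power saving over lattice arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $k$-fold packing of unit balls in $\R^d$ has density at most $k$, and a $k$-fold covering has density at least $k$. We study how small the gap between the density and $k$ can be when $k$ is large. For lattice arrangements of discs, Bolle proved that the exponent of the gap is $1/4$. We show that this is not the exponent of the unrestricted problem, by constructing periodic packings and coverings with gap at most $k^{3/13+\ep}$. The construction works in every dimension and always gives an exponent below $(d-1)/(2d)$. We also improve the lower bound for lattices when $d\equiv1\pmod 4$. As a consequence, in every dimension $d\ge2$ other than $5$ and for all large $k$, no lattice arrangement is optimal, and lattices miss the optimal gap by a power of $k$.
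\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Multiple packings and coverings have been studied in discrete geometry since the 1950s; see \cite{BMP,FT83} for surveys. A family of unit balls is a $k$-fold packing if no point is interior to more than $k$ of them, and a $k$-fold covering if every point lies in at least $k$ of them. For $k=1$ the best arrangements of discs are lattices. Heppes \cite{Heppes} and Danzer \cite{Danzer} found that this already fails for double packings and double coverings. For large $k$ the optimal densities are asymptotic to $k$, and the quantity of interest is the \emph{gap}, the distance between the density and $k$.

Most of what is known about the gap concerns lattices. Cohn \cite{Cohn} and Groemer \cite{Groemer} gave upper bounds. Bolle \cite{Bolle79,Bolle82} proved that the gap of a lattice arrangement in $\R^d$ is at least a constant times $k^{(d-1)/(2d)}$ if $d\not\equiv1\pmod4$, and he obtained the weaker exponent $(d-3)/(2d)$ if $d\equiv1\pmod 4$. In the plane he showed that the exponent $1/4$ is attained \cite{Bolle84}.

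Much less is known for general arrangements. In the plane, the inequalities of G.~Fejes T\'oth \cite{FT76} bound the gap from below by a multiple of $1/k$. In the other direction, Beck's method of placing one random point in each of many small cubes \cite{BeckChen} gives a gap $O(k^{(d-1)/(2d)}\sqrt{\log k})$. The exponent $(d-1)/(2d)$ is also the one forced on all point sets by the discrepancy bounds for balls of variable radius \cite{BeckChen}, and in the plane two radii suffice for such a bound \cite{Montgomery}. These results leave two questions open. Is $(d-1)/(2d)$ the exponent of the gap for general arrangements? Are lattices optimal for large $k$, at least as far as the exponent is concerned?

We answer the first question negatively in every dimension, and the second negatively in every dimension except $5$. Our main result is a construction of periodic packings and coverings with gap at most $k^{\alpha_d+\ep}$, where
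\begin{equation}\label{eq:alpha}
\alpha_d=\frac{(d-1)(2d-1)}{4d^2-2d+1}<\frac{d-1}{2d}.
\end{equation}
Thus $\alpha_2=3/13$ and $\alpha_3=10/31$. Our second result is that the gap of every lattice arrangement is at least $k^{\beta_d-\ep}$, where
\begin{equation}\label{eq:beta}
\beta_d=\frac{d-1}{2d}\ \text{ if } d\not\equiv1\ (\mathrm{mod}\ 4),\qquad
\beta_d=\frac{d^2+d-4}{2(d^2+2d-2)}\ \text{ if } d\equiv1\ (\mathrm{mod}\ 4).
\end{equation}
The first case is Bolle's theorem, and the second improves on his bound. We have $\alpha_d<\beta_d$ whenever $d\ne5$.

The construction uses the fact that the constraint is one-sided. In a packing the multiplicity may fluctuate strongly, provided that this happens on a small set where the multiplicity has been lowered in advance. We place the centers on small pieces of unit spheres. A large fluctuation then arises only from a ball tangent to one of the pieces, and we tilt the pieces so that the centers of all such balls lie in a small set. A sparse family of additional centers shifts the multiplicity on that set.

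Several ingredients have precedents. Aiming many wave packets at a small set is the idea of Fefferman's counterexample for the ball multiplier \cite{Fefferman}. Beck and Chen \cite{BeckChen93} showed for half-planes that discrepancy can be far smaller in mean than in mean square. Our final passage from a measure to a point set is Beck's random sampling. In the lattice problem, the comparison of the radii $\rho$ and $2\rho$ and the special role of $d\equiv1\pmod 4$ are familiar from \cite{Montgomery,PS}, and the use of higher differences goes back to van der Corput.

{\it Outline of the paper}.
Section~\ref{sec:prelim} contains the definitions and the analytic tools. The periodic arrangements are constructed in Section~\ref{sec:construction}, and the lower bounds for lattices are proved in Section~\ref{sec:lattice}. We compare the two in Section~\ref{sec:applications} and describe what remains open in Section~\ref{sec:conclusion}. Two routine proofs are given in the appendix.

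\section{Multiple arrangements and the Fourier transform of the ball}\label{sec:prelim}
In this section, we fix the notation and collect the estimates needed later. We always assume $d\ge2$ and put $n=d-1$. The closed unit ball of $\R^d$ is $B$, and its volume is $\kappa$. We write $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t\in\R$ to $\Z$. Constants implied by $O$, $\lesssim$ and $\asymp$ may depend on $d$ and on fixed auxiliary parameters such as $\ep$.

\subsection{Definitions}
For a locally finite set $X\subset\R^d$, let
\[
M_X(z)=\#\big(X\cap(z+B)\big)
\]
be the number of unit balls with centers in $X$ that contain $z$. The set $X$ is \emph{periodic} if it is invariant under a lattice of translations. The \emph{density} of the arrangement is then the mean value of $M_X$, which is $\kappa$ times the number of centers per unit volume.

\begin{defn}
The unit balls centered at the points of $X$ form a \textbf{$k$-fold packing} if each point is interior to at most $k$ of them, and a \textbf{$k$-fold covering} if $M_X\ge k$ everywhere. We denote by $\delta^k$ the supremum of the upper densities of $k$-fold packings, and by $\vartheta^k$ the infimum of the lower densities of $k$-fold coverings. When $X$ is required to be a lattice, we write $\delta^k_{\mathrm{lat}}$ and $\vartheta^k_{\mathrm{lat}}$.
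\end{defn}

Clearly $\delta^k_{\mathrm{lat}}\le\delta^k\le k\le\vartheta^k\le\vartheta^k_{\mathrm{lat}}$.

\subsection{The Fourier transform of the ball}
For $\xi\ne0$,
\begin{equation}\label{eq:FT}
\int_Be(-\xi\cdot z)\,dz=|\xi|^{-(d+1)/2}F(|\xi|),\qquad F(\rho)=\rho^{1/2}J_{d/2}(2\pi\rho).
\end{equation}
We use the following classical facts about Bessel functions \cite{Watson}. The positive zeros of $F$ are simple, and for $\rho\ge1$,
\begin{equation}\label{eq:bessel}
\pi F(\rho)=\cos\omega-\frac{\gamma}{\rho}\sin\omega+O(\rho^{-2}),\qquad F'(\rho)=-2\sin\omega+O(\rho^{-1}),
\end{equation}
where $\omega=2\pi\rho-(d+1)\pi/4$ and $\gamma=(d^2-1)/(16\pi)$.

The first lemma lets us divide by $F$ on a prescribed finite set of frequencies. Its proof is in the appendix.

\begin{lem}\label{lem:period}
Let $p_0=1/(8\sqrt n)$ and $0<s<1$. For every finite set $\cF\subset\Z^n\setminus\{0\}$ there is $p\in[p_0,2p_0]$ such that
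\[
\sum_{l\in\cF}\big|F(|l|/p)\big|^{-1}\lesssim(\#\cF)^{1/s}.
\]
\end{lem}

The second lemma measures how far $\rho$ and $2\rho$ are from both being zeros.

\begin{lem}\label{lem:tworadii}
The following hold for all sufficiently large $\rho$.
\begin{enumerate}
\item If $d\not\equiv1\pmod4$, then $|F(\rho)|+|F(2\rho)|\gtrsim1$.
\item If $d\equiv1\pmod4$, then $\pi|F(\rho)|\ge2\|2\rho\|-O(1/\rho)$. Moreover, with $\eta=\|2\rho\|+1/\rho$,
\[
|F(\rho)|+|F(2\rho)|\gtrsim\eta,\qquad |F(m\rho)|\lesssim m\eta\quad(m=1,2,\dots).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) Doubling $\rho$ replaces $\omega$ by $2\omega+(d+1)\pi/4$. If $\cos\omega=0$, the cosine of the new angle has modulus $|\cos((d+1)\pi/4)|>0$. The sum of the moduli of the two cosines therefore has a positive minimum, and \eqref{eq:bessel} gives the claim.

(2) Write $2\rho\in\theta+\Z$ with $|\theta|\le1/2$. In this case \eqref{eq:bessel} yields
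\[
\pi|F(m\rho)|=\Big|\sin(\pi m\theta)+\frac{\gamma}{m\rho}\cos(\pi m\theta)\Big|+O(\rho^{-2}).
\]
This gives the first and third inequalities, and it gives the second if $|\theta|\ge\gamma/\rho$. If $|\theta|<\gamma/\rho$, then
\[
\pi|F(m\rho)|=\Big|\pi m\theta+\frac{\gamma}{m\rho}\Big|+O(\rho^{-2}),\qquad m=1,2.
\]
These two linear forms in $(\theta,1/\rho)$ are independent, so the second inequality holds again.
\end{proof}

\subsection{Oscillatory integrals and random sums}
We need two standard bounds for oscillatory integrals; see \cite[Chapter VIII]{Stein}. Since their uniformity matters, a proof is included in the appendix.

\begin{lem}\label{lem:osc}
Let $\psi$ be smooth and supported in $[-1,1]^n$, let $\Phi$ be real and smooth near this cube, and put $I(\lambda)=\int\psi\,e(\lambda\Phi)$ for $\lambda\ne0$.
\begin{enumerate}
\item If $|\nabla\Phi|\ge1/2$ on the support of $\psi$, then $|I(\lambda)|\lesssim|\lambda|^{-K}$ for every $K\ge1$.
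\item If $\nabla^2\Phi\ge \mathrm{Id}$ on the cube, then $|I(\lambda)|\lesssim|\lambda|^{-n/2}$.
\end{enumerate}
The constants depend only on $n$, $K$ and upper bounds for finitely many derivatives of $\psi$ and of $\nabla\Phi$ in case (1), and of $\psi$ and $\nabla^2\Phi$ in case (2), including those of order zero.
\end{lem}

We also use Hoeffding's inequality \cite{Hoeffding}. If $Y_1,\dots,Y_m$ are independent real random variables with $|Y_j-\E Y_j|\le D$, then for $\Lambda>0$,
\begin{equation}\label{eq:hoeffding}
\mathbb{P}\Big(\Big|\sum_{j=1}^m(Y_j-\E Y_j)\Big|>\Lambda D\sqrt m\Big)\le2e^{-\Lambda^2/2}.
\end{equation}

\section{Periodic arrangements with small gap}\label{sec:construction}
This section is devoted to the proof of our main result.

\begin{thm}[Power saving for periodic arrangements]\label{thm:main}
Let $d\ge2$, let $\ep>0$, and let $\alpha_d$ be given by \eqref{eq:alpha}. For all sufficiently large $k$,
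\[
\delta^k\ge k-k^{\alpha_d+\ep}\qquad\text{and}\qquad\vartheta^k\le k+k^{\alpha_d+\ep}.
\]
Both bounds are achieved by periodic arrangements.
\end{thm}

The proof has three steps. We first build a measure that gives almost the same mass to all unit balls, except those centered over a small set. We then add a correction that controls these exceptional balls from one side. Finally, we replace the measure by points.

\subsection{The parameters and the sheets}
We may assume $\ep<1/(8d)$. Let $T$ be a large real number, which will be the density of the arrangement. All statements below are for $T$ sufficiently large in terms of $d$ and $\ep$. Put
\[
L=\big\lceil T^{d/(4d^2-2d+1)}\big\rceil,\qquad q=\lceil L^{3-1/d}\rceil,\qquad Q=\lceil L^{4-2/d}\rceil,
\]
and let $\Lambda=L^\ep$ and $\Delta=L^{n(2-1/d)}$. Define
\[
\cF=\{l,\ Ll:\ l\in\Z^n,\ 0<|l|\le L\}.
\]
By Lemma~\ref{lem:period} with $s=4n/(4n+1)$, we can fix $p\in[p_0,2p_0]$ such that
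\begin{equation}\label{eq:p}
\sum_{l\in\cF}\big|F(|l|/p)\big|^{-1}\lesssim L^{n+1/4}.
\end{equation}
Let $w=p/L$ and $b=q/w$, and choose $P\in[4,5]\cap p\Z$. Finally, set
\[
A=\Big\lceil\frac{4T}{\kappa b^n}\Big\rceil,\qquad P_0=\frac{\kappa(Ab^n+Q^dP^{-n})}{T},\qquad a=\frac{A}{P_0},\qquad U=\frac{Q^d}{P_0P^n}.
\]
We have $T\asymp L^{4d-2+1/d}$, $b^n\asymp TL^{-3}$ and $Q^d\asymp TL^{-1/d}$. Hence $P_0\in[4,5]$, and
\begin{equation}\label{eq:sizes}
\kappa(ab^n+U)=T,\qquad w\asymp L^{-1},\qquad a\asymp L^3,\qquad U\asymp L^{4d-2}.
\end{equation}
The exponents were chosen so that
\begin{equation}\label{eq:balance}
q^nL^{-n}\asymp\Delta\asymp T^{\alpha_d},\qquad ab^{n-1}\asymp Q^n\asymp\Delta^2,\qquad q^nL^{n/2}\lesssim\Delta^2.
\end{equation}
The last relation uses $d\ge2$. The period lattice of our construction is $\Pi=P_0\Z\times(P\Z)^n$. We fix a $\Pi$-invariant set $\cG\subset\R^d$ with $O(T^d)$ points modulo $\Pi$, such that every point of $\R^d$ is within distance $1/T$ of $\cG$.

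Write $z=(x,y)\in\R\times\R^n$. For $j\in\Z^n$ let $y_j=wj$, and define $u_j,t_j,v_j$ by
\[
y_j=u_j+t_j,\qquad u_j\in p\Z^n,\qquad t_j\in[0,p)^n,\qquad v_j=y_j+t_j.
\]
Then $|t_j|\le1/4$ and $v_j\in w\Z^n$, and $y_j$ is the midpoint of $u_j$ and $v_j$.

Choose a smooth function $\psi_0:\R\to[0,1]$ that is positive exactly on $(-1,1)$ and whose integer translates sum to $1$. In particular, $\int\psi_0=1$. Put
\[
\psi(\zeta)=\psi_0(\zeta_1)\cdots\psi_0(\zeta_n),\qquad \psi_j(y')=\psi\big((y'-y_j)/w\big),
\]
so that $\sum_j\psi_j=1$. Let $g(t)=\sqrt{1-|t|^2}$ for $|t|<1$. Since $-\nabla^2g\ge\mathrm{Id}$,
\begin{equation}\label{eq:monotone}
|\nabla g(t)-\nabla g(t')|\ge|t-t'|.
\end{equation}
For $y_j\in[0,P)^n$, let the shifts $\tau_j$ be independent and uniformly distributed in $[0,1)$. Extend them so that $\tau_j$ depends only on $y_j$ modulo $P\Z^n$.

\begin{defn}
For $j\in\Z^n$ and $\nu\in\Z$, the \textbf{sheet} with index $(j,\nu)$ is
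\[
\Big\{\Big(g(y'-v_j)+\frac{\nu+\tau_j}{a},\ y'\Big):\ y'\in y_j+[-w,w]^n\Big\}.
\]
It carries the measure whose projection to $\R^n$ is $b^n\psi_j(y')\,dy'$. The sheets with a given $j$ form the $j$-th \textbf{column}. We denote by $\mu$ the sum of the measures on all sheets.
\end{defn}

On a sheet we have $|y'-v_j|\le1/3$. Each sheet is a piece of a unit sphere and has mass $(bw)^n=q^n$. The measure $\mu$ is $\Pi$-invariant, because $aP_0\in\Z$ and $P\in p\Z$.

\subsection{Localization of the error}
Fix $z=(x,y)$. For $y'$ in the support of $\psi_j$ with $|y'-y|<1$, put
\[
\Phi_j^\pm(y')=\pm g(y'-y)-g(y'-v_j),\qquad \theta_j^\pm(y')=ax-\tau_j+a\Phi_j^\pm(y').
\]
The point of the sheet $(j,\nu)$ over $y'$ lies in $z+B$ exactly when $\theta_j^-\le\nu\le\theta_j^+$. By \eqref{eq:monotone} and the oddness of $\nabla g$,
\begin{equation}\label{eq:gradients}
|\nabla\Phi_j^+(y')|\ge|y-v_j|,\qquad |\nabla\Phi_j^-(y')|\ge|2(y'-y_j)+u_j-y|.
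\end{equation}
Thus the level sets of $\Phi_j^-$ have measure zero, and so do those of $\Phi_j^+$ if $y\ne v_j$.

Let $S(t)=\frac12-t+\lfloor t\rfloor$. If $\theta^-\notin\Z$, the interval $[\theta^-,\theta^+]$ contains exactly $\theta^+-\theta^-+S(\theta^+)-S(\theta^-)$ integers. Since $\sum_j\psi_j=1$ and $2\int g=\kappa$, we obtain
\begin{equation}\label{eq:error}
\mu(z+B)-\kappa ab^n=\sum_j\big(E_j^+-E_j^-\big),\qquad
E_j^\pm=b^n\int_{|y'-y|<1}\psi_j\,S(\theta_j^\pm)\,dy'.
\end{equation}
Only the $O(L^n)$ columns with $|y_j-y|\le3/2$ contribute. Their shifts are independent, because $P\ge4$. Each $E_j^\pm$ has expectation zero and satisfies $|E_j^\pm|\le q^n$.

The next lemma shows that a column contributes appreciably only when $y$ is close to $u_j$ or very close to $v_j$.

\begin{lem}\label{lem:column}
Let $K\ge1$. The following estimates hold uniformly in $z$, $j$ and the shifts. If $|y-y_j|>3/4$, then $|E_j^+-E_j^-|\lesssim q^n\Lambda^{-K}$. If $|y-y_j|\le3/4$, then
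\begin{enumerate}
\item $|E_j^+|\lesssim q^n\Lambda^{-K}$ whenever $|y-v_j|\ge\Lambda w^2$;
\item $|E_j^-|\lesssim q^n\Lambda^{-K}$ whenever $|y-u_j|\ge\Lambda w$;
\item $|E_j^-|\lesssim q^nL^{-n/2}$ in all cases.
\end{enumerate}
\end{lem}
\begin{proof}
The series $S(t)=\sum_{m\ne0}e(mt)/(2\pi im)$ converges for $t\notin\Z$, and its symmetric partial sums are uniformly bounded. In each case of the lemma the relevant level sets have measure zero, so we may integrate term by term.

\textbf{Case (i).} Suppose $|y-y_j|>3/4$. Write the points of $\partial B$ as $\sigma=(\sigma_1,\sigma')$. The two signs correspond to the two hemispheres, on which $d\sigma'=|\sigma_1|\,d\sigma$. The $m$-th term of $E_j^+-E_j^-$ therefore has modulus
\[
\frac{b^n}{2\pi|m|}\Big|\int_{\partial B}\sigma_1\,\psi_j(y+\sigma')\,e\big(ma[\sigma_1-g(y+\sigma'-v_j)]\big)\,d\sigma\Big|.
\]
Let $t=y+\sigma'-v_j$. The gradient in $\R^d$ of the function in square brackets has length at least $1$ and is parallel to the unit vector $(g(t),t)$. On the support of the integrand, $|t|\le1/3$ and $|\sigma'|\ge2/3$. So this unit vector is at distance at least $1/3$ from both $\sigma$ and $-\sigma$, and the tangential gradient is bounded below.

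All derivatives of the function in brackets are bounded, and the derivatives of the amplitude of order $r$ are $O(w^{-r})$. Each integration by parts on the sphere thus gains a factor $O((|m|aw)^{-1})=O(|m|^{-1}L^{-2})$. Integrating by parts sufficiently often and summing over $m$ proves the claim.

\textbf{Case (ii).} Suppose $|y-y_j|\le3/4$. All arguments of $g$ now lie in the ball of radius $4/5$, where $g$ has bounded derivatives of every order. The $m$-th term of $E_j^\pm$ has modulus
\[
\frac{q^n}{2\pi|m|}\Big|\int\psi(\zeta)\,e\big(ma\,\Phi_j^\pm(y_j+w\zeta)\big)\,d\zeta\Big|.
\]
For (1), let $r=|y-v_j|\ge\Lambda w^2$. All derivatives of $\Phi_j^+$ are $O(r)$. By \eqref{eq:gradients}, Lemma~\ref{lem:osc}(1) applies to $\Phi_j^+(y_j+w\zeta)/(rw)$, with $|\lambda|=|m|arw\gtrsim|m|\Lambda$.

For (2), let $r=|y-u_j|\ge\Lambda w$. Then $r/2\le|\nabla\Phi_j^-|\lesssim r$, and the higher derivatives of $\Phi_j^-$ are bounded. As $w\le r$, Lemma~\ref{lem:osc}(1) applies to $\Phi_j^-(y_j+w\zeta)/(rw)$, again with $|\lambda|\gtrsim|m|\Lambda$.

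For (3), note that $\nabla^2\Phi_j^-\ge2\,\mathrm{Id}$. Lemma~\ref{lem:osc}(2) applies to $\Phi_j^-(y_j+w\zeta)/w^2$, with $|\lambda|=|m|aw^2\asymp|m|L$.

In each case, summation over $m$ gives the stated bound.
\end{proof}

Accordingly, we define the exceptional set
\[
Z=\{y\in\R^n:\ \dist(y,w\Z^n)<\Lambda w^2\}\cup\{y\in\R^n:\ \dist(y,p\Z^n)<\Lambda w\}.
\]
Each of its two parts occupies a proportion $O((\Lambda/L)^n)$ of $\R^n$.

To prepare the passage to points, we divide the sheets into pieces of mass one. Cut $[-1,1]$ into $q$ intervals, on each of which $\psi_0$ has integral $1/q$. Each interval has length at least $1/q$. Taking products and rescaling divides $y_j+[-w,w]^n$ into $q^n$ boxes $R$ whose sides are all at least $1/b$. It follows that
\begin{equation}\label{eq:diam}
\diam R\le\sqrt n\,b^{n-1}|R|.
\end{equation}
The part of a sheet lying over one of its boxes is called a \emph{cell}. The measure of the sheet restricts to a probability measure on the cell. Since the sheets have slope less than $1$, the cell has diameter at most $\ell_R:=2\diam R$.

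\begin{prop}\label{prop:shifts}
There are a constant $C_1$ and a choice of the shifts such that, for every $z=(x,y)\in\cG$,
\begin{equation}\label{eq:localized}
\big|\mu(z+B)-\kappa ab^n\big|\le C_1\Lambda q^n\,1_Z(y)+1,
\end{equation}
and the sphere $z+\partial B$ meets $O(\Lambda\Delta^2)$ cells.
\end{prop}
\begin{proof}
Since $T^de^{-\Lambda^2/2}\to0$, it suffices to prove that, for a fixed $z$, each assertion fails with probability at most $2e^{-\Lambda^2/2}$.

\textbf{Step I.} We prove \eqref{eq:localized}. Take $K$ so large that the contributions of size $O(q^n\Lambda^{-K})$ in Lemma~\ref{lem:column} add up to at most $1$. If $y\notin Z$, these account for the whole sum \eqref{eq:error}.

Let $y\in Z$. At most one point $v\in w\Z^n$ is within distance $\Lambda w^2$ of $y$, and the equation $v=u_j+2t_j$ has at most $2^n$ solutions $j$. The remaining terms $E_j^+$ therefore add up to $O(q^n)$. The terms $E_j^-$ with $|y-y_j|\le3/4$ are $O(L^n)$ independent centered variables of size $O(q^nL^{-n/2})$. By \eqref{eq:hoeffding}, their sum is $O(\Lambda q^n)$ with the required probability.

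\textbf{Step II.} We count the cells that meet the sphere. Fix a point $y_R$ in each box $R$, and let
\[
I_R=\big\{x'\in\R:\ 1-\ell_R\le|(x',y_R)-z|\le1+\ell_R\big\}.
\]
This set consists of at most two intervals. With $r=|y_R-y|$, its length is
\[
2\sqrt{((1+\ell_R)^2-r^2)_+}-2\sqrt{((1-\ell_R)^2-r^2)_+}\lesssim\frac{\ell_R}{(\ell_R+|1-r|)^{1/2}}.
\]
For $y'\in R$ we have $\big|1-|y'-y|\big|\le\ell_R+|1-r|$. Hence \eqref{eq:diam} gives
\begin{equation}\label{eq:IR}
|I_R|\lesssim b^{n-1}\int_R\big|1-|y'-y|\big|^{-1/2}\,dy'.
\end{equation}

Let $V_j$ be the number of pairs $(R,\nu)$, with $R$ a box of the $j$-th column, for which $g(y_R-v_j)+(\nu+\tau_j)/a\in I_R$. At most $V_j$ cells of this column meet the sphere, and $V_j=0$ unless $|y_j-y|\le3/2$. Moreover,
\[
\E V_j=a\sum_R|I_R|,\qquad|V_j-\E V_j|\le2q^n.
\]
The cubes $y_j+[-w,w]^n$ have bounded overlap, and the singularity in \eqref{eq:IR} is integrable. Thus $\sum_j\E V_j\lesssim ab^{n-1}$. By \eqref{eq:hoeffding} and \eqref{eq:balance},
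\[
\sum_jV_j\lesssim ab^{n-1}+\Lambda q^nL^{n/2}\lesssim\Lambda\Delta^2
\]
with the required probability.
\end{proof}

\subsection{Correction on the exceptional set}
The next lemma provides a function of mean zero whose integral over a unit ball is about $1$ or more when the center lies over $Z$, and is never much below $0$.

\begin{lem}\label{lem:corrector}
There are a real $p\Z^n$-periodic trigonometric polynomial $h$ of mean zero and a number $0\le H_0\lesssim(\Lambda/L)^n$ such that $\sup|h|\lesssim\Lambda^nL^{d+5/4}$ and
\[
\int_{z+B}h(y')\,dx'\,dy'\ge1_Z(y)-H_0\qquad\text{for all }z=(x,y)\in\R^d.
\]
\end{lem}
\begin{proof}
Fix a Schwartz function $\phi\ge0$ on $\R^n$ such that $\phi\ge1$ on the unit ball and $\hat\phi$ is supported in the unit ball. Define
\[
H(y)=\sum_{v\in w\Z^n}\phi\Big(\frac{y-v}{\Lambda w^2}\Big)+\sum_{u\in p\Z^n}\phi\Big(\frac{y-u}{\Lambda w}\Big).
\]
Then $H\ge1_Z$. By Poisson summation,
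\[
H(y)=(\Lambda w)^n\sum_{l\in\Z^n}\hat\phi(\Lambda wl)\,e\Big(\frac{Ll\cdot y}{p}\Big)+\Big(\frac\Lambda L\Big)^n\sum_{l\in\Z^n}\hat\phi\Big(\frac{\Lambda l}{L}\Big)e\Big(\frac{l\cdot y}{p}\Big).
\]
As $\Lambda p\ge1$, the terms with $|l|>L$ vanish. So $H(y)=H_0+\sum_{l\in\cF}H_l\,e(l\cdot y/p)$, where all coefficients are $O((\Lambda/L)^n)$. Put
\[
h(y)=\sum_{l\in\cF}H_l\,\frac{(|l|/p)^{(d+1)/2}}{F(|l|/p)}\,e(l\cdot y/p).
\]
By \eqref{eq:FT}, the integral of $h$ over $z+B$ equals $H(y)-H_0$. Since $|l|\le L^2$ on $\cF$, \eqref{eq:p} gives $\sup|h|\lesssim(\Lambda/L)^nL^{d+1}L^{n+1/4}$.
\end{proof}

We can now assemble the arrangement.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix the shifts as in Proposition~\ref{prop:shifts}. Below, upper signs refer to packings and lower signs to coverings. Define
\[
f(x,y)=U\mp C_1\Lambda q^nh(y),\qquad \tilde\mu=\mu+f\,dz.
\]
We have $q^n\asymp L^{3d-4+1/d}$ and $\Lambda^d\le L^{1/8}$. Hence
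\[
\Lambda q^n\sup|h|\lesssim\Lambda^dL^{4d-11/4+1/d}\le L^{4d-2-1/8},
\]
and \eqref{eq:sizes} shows that $U/2\le f\le2U$. When we combine \eqref{eq:localized} with Lemma~\ref{lem:corrector}, the terms containing $1_Z$ cancel. Using \eqref{eq:sizes} and \eqref{eq:balance}, we obtain
\begin{equation}\label{eq:onesided}
\pm\big(\tilde\mu(z+B)-T\big)\le C_1\Lambda q^nH_0+1\lesssim\Lambda^d\Delta,\qquad z\in\cG.
\end{equation}

The integral of $f$ over $[0,P_0)\times[0,P)^n$ is $Q^d$. Cut this box into $Q$ slabs of equal mass in the first coordinate, cut each slab in the same way in the second coordinate, and continue. Since $U/2\le f\le2U$, we get $Q^d$ boxes of mass one and diameter $O(1/Q)$. We regard these boxes and their $\Pi$-translates, with the measure $f\,dz$, as further cells. Those that meet a unit sphere lie in a shell of width $O(1/Q)$, so there are $O(U/Q)=O(Q^n)=O(\Delta^2)$ of them.

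The measure $\tilde\mu$ is now a sum of probability measures, one on each cell. For one cell in each $\Pi$-orbit, choose a point according to its measure, independently for different orbits. Let $X$ consist of these points and their $\Pi$-translates. Almost surely the points are distinct, so the arrangement has density $\kappa(ab^n+U)=T$.

The cells are small and all periods are at least $4$, so the cells meeting a given unit ball lie in different orbits. A cell that misses $z+\partial B$ is connected, so it lies entirely inside or entirely outside $z+B$. For $z\in\cG$, the difference $M_X(z)-\tilde\mu(z+B)$ is therefore a sum of $O(\Lambda\Delta^2)$ independent centered variables bounded by $1$. By \eqref{eq:hoeffding} and a union bound, we can choose $X$ so that this difference is $O(\Lambda^{3/2}\Delta)$ for all $z\in\cG$. Since $\Lambda^d=o(T^\ep)$, \eqref{eq:onesided} gives
\begin{equation}\label{eq:final}
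\pm\big(M_X(z)-T\big)\le T^{\alpha_d+\ep},\qquad z\in\cG.
\end{equation}

For packings, take $T=k-k^{\alpha_d+\ep}$. Then $M_X\le k$ on $\cG$ by \eqref{eq:final}. Every ball of radius $1-1/T$ lies in a unit ball centered in $\cG$. Hence $(1-1/T)^{-1}X$ is the set of centers of a $k$-fold packing of unit balls, with density $T(1-1/T)^d=T+O(1)$.

For coverings, take $T=k+2k^{\alpha_d+\ep}$. Then $M_X\ge k$ on $\cG$. Every ball of radius $1+1/T$ contains a unit ball centered in $\cG$. Hence $(1+1/T)^{-1}X$ gives a $k$-fold covering with density $T(1+1/T)^d=T+O(1)$. As $\ep$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\section{Lower bounds for lattice arrangements}\label{sec:lattice}
We now turn to lattices and prove the following bound.

\begin{thm}[The gap of a lattice arrangement]\label{thm:lattice}
Let $d\ge2$, let $\ep>0$, and let $\beta_d$ be given by \eqref{eq:beta}. For all sufficiently large $k$,
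\[
\delta^k_{\mathrm{lat}}\le k-k^{\beta_d-\ep}\qquad\text{and}\qquad\vartheta^k_{\mathrm{lat}}\ge k+k^{\beta_d-\ep}.
\]
\end{thm}

For $d\not\equiv1\pmod4$ this is due to Bolle \cite{Bolle79,Bolle82}, and we include the short proof. For $d\equiv1\pmod4$, all multiples of a short dual vector can lie near zeros of $F$, and further ideas are needed.

The notation of Section~\ref{sec:construction} is no longer in force. Let the lattice $\Gamma$ give a $k$-fold packing or covering, and put $N=1/\det\Gamma$ and $D=|k-\kappa N|$. We may assume $D\le k/2$, so that $N\asymp k$. The function $k-M_\Gamma$ has constant sign almost everywhere. Hence $G=|k-M_\Gamma|$ is a nonnegative function on $\R^d/\Gamma$ with mean $D$, and its Fourier coefficients satisfy
\begin{equation}\label{eq:coefficients}
N|\xi|^{-(d+1)/2}\big|F(|\xi|)\big|=|\hat G(\xi)|\le\hat G(0)=D,\qquad\xi\in\Gamma^*\setminus\{0\}.
\end{equation}
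Here $\Gamma^*$ is the dual lattice, whose determinant is $N$.

Let $\xi_1$ be a shortest nonzero vector of $\Gamma^*$, and put $a=|\xi_1|$. Let $R_0$ be a large constant depending on $d$ and $\ep$. If $a<R_0$, some multiple of $\xi_1$ has length in $[R_0,2R_0]$. Lemma~\ref{lem:tworadii} and \eqref{eq:coefficients} then give $D\gtrsim N$, which is more than we need. We therefore assume $a\ge R_0$ from now on.

The first lemma uses the positivity of $G$ to extend \eqref{eq:coefficients} from a single frequency to a whole line of frequencies.

\begin{lem}\label{lem:line}
Suppose $d\equiv1\pmod4$. Then $D\gtrsim Na^{-(d+3)/2}$, and for every $\xi\in\Gamma^*$,
\[
\sum_{m\in\Z}|\hat G(\xi+m\xi_1)|^2\lesssim D^2.
\]
\end{lem}
\begin{proof}
Let $\eta=\|2a\|+1/a$. Applying \eqref{eq:coefficients} to $\xi_1$ and $2\xi_1$, and using Lemma~\ref{lem:tworadii}(2), we get $D\gtrsim Na^{-(d+1)/2}\eta$. This proves the first claim. Since $d\ge5$, the upper bound in the same lemma gives
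\[
\sum_{m\in\Z}|\hat G(m\xi_1)|\lesssim D+Na^{-(d+1)/2}\eta\sum_{m\ge1}m^{-(d-1)/2}\lesssim D.
\]
Let $dz$ be the invariant probability measure on $\R^d/\Gamma$. Let $\sigma_\xi$ be the image of $e(-\xi\cdot z)G(z)\,dz$ under the map $z\mapsto\xi_1\cdot z\in\R/\Z$. Its Fourier coefficients are $\hat G(\xi+m\xi_1)$. The last estimate shows that $\sigma_0$ has a density bounded by $O(D)$. As $G\ge0$, we have $|\sigma_\xi|\le\sigma_0$, so the same is true of $\sigma_\xi$. Parseval's identity completes the proof.
\end{proof}

Let $b$ be the least distance from the line $\R\xi_1$ to a point of $\Gamma^*$ off this line. The projection of $\Gamma^*$ to $\xi_1^\perp$ is a lattice of determinant $N/a$, so Minkowski's theorem gives
\begin{equation}\label{eq:minkowski}
b\lesssim(N/a)^{1/n}.
\end{equation}
Choose $\xi_2\in\Gamma^*$ at distance $b$ from the line, with $|\xi_1\cdot\xi_2|\le a^2/2$, and put $\ell=|\xi_2|$. Then $a^2\le\ell^2\le b^2+a^2/4$, and consequently $\max(a,b)\le\ell\le2b$.

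The second lemma finds a line on which many frequencies avoid the zeros of $F$.

\begin{lem}\label{lem:nonresonant}
Suppose $d\equiv1\pmod4$. Let $s\ge4$ be an even integer, and let $R_0$ be sufficiently large in terms of $d$ and $s$. There is $t\in\Z$ such that $\gtrsim b/a$ of the vectors $\xi=t\xi_2+m\xi_1$, $m\in\Z$, satisfy
\[
0<|\xi|\lesssim b^{s/(s-1)}\qquad\text{and}\qquad\big|F(|\xi|)\big|\gtrsim1.
\]
The constants depend only on $d$ and $s$.
\end{lem}
\begin{proof}
Put $W=K\ell^{s/(s-1)}$, where $K$ is a large constant depending only on $s$. For $m\ge1$, the line $m\xi_1+\R\xi_2$ has distance $r_m=mab/\ell$ from the origin. Since $ab/\ell\le a$, there are $\gtrsim W/a$ values of $m$ with $r_m\in[W,2W]$.

Fix one of these values. For a suitable $t_m\in\R$,
\[
\varphi(t):=2|m\xi_1+t\xi_2|=2r_m\sqrt{1+\ell^2(t-t_m)^2/r_m^2}.
\]
If $|t-t_m|\le s+1$, then $\ell|t-t_m|/r_m\le(s+1)/K$. The $s$-th derivative of $\sqrt{1+u^2}$ does not vanish at $u=0$, because $s$ is even. For large $K$ it follows that, on this range of $t$,
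\[
|\varphi^{(s)}(t)|\asymp\ell^sr_m^{1-s}\asymp K^{1-s},
\]
with constants independent of $K$. We fix $K$ so large that $c\le|\varphi^{(s)}|\le1/2$ there, with $c=c(s)>0$.

Take $s+1$ consecutive integers in the range. The $s$-th difference of $\varphi$ at these integers equals $\varphi^{(s)}$ at an intermediate point, so its distance from $\Z$ is at least $c$. This difference is a combination of values of $\varphi$ with integer coefficients whose moduli sum to $2^s$. Hence $\|\varphi(t)\|\ge2^{-s}c$ for one of these integers $t$. The vector $\xi=m\xi_1+t\xi_2$ satisfies $W\le|\xi|\le3W$. Since $W\ge R_0$, Lemma~\ref{lem:tworadii}(2) gives $|F(|\xi|)|\gtrsim1$.

We have found $\gtrsim W/a$ such vectors, with distinct values of $m$. As $|t|b\le|\xi|\le3W$, only $O(W/b)$ values of $t$ occur. One of them occurs $\gtrsim b/a$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
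Suppose first that $d\not\equiv1\pmod4$. Minkowski's theorem gives $a\lesssim N^{1/d}$. By \eqref{eq:coefficients} and Lemma~\ref{lem:tworadii}(1),
\[
D\gtrsim Na^{-(d+1)/2}\gtrsim N^{(d-1)/(2d)}.
\]

Now let $d\equiv1\pmod4$, and choose an even $s\ge4$ with $(d+1)/(s-1)\le\ep$. Lemmas~\ref{lem:line} and~\ref{lem:nonresonant}, together with \eqref{eq:coefficients} and \eqref{eq:minkowski}, give
\[
D^2\gtrsim\frac ba\,N^2b^{-(d+1)s/(s-1)}\gtrsim N^{2-\ep}a^{-1}b^{-d}\gtrsim N^{(d-2)/n-\ep}\,a^{1/n}.
\]
Lemma~\ref{lem:line} also gives $D^2\gtrsim N^2a^{-(d+3)}$. We eliminate $a$ by raising the first inequality to the power $n(d+3)$ and multiplying by the second. Since $n(d+3)+1=d^2+2d-2$, the result is
\[
D^{2(d^2+2d-2)}\gtrsim N^{d^2+d-4-n(d+3)\ep}.
\]
Thus $D\gtrsim N^{\beta_d-\ep/2}$. In both cases the theorem follows from $N\asymp k$.
\end{proof}

\section{Applications}\label{sec:applications}
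In this section, we draw two consequences from the preceding results.

\subsection{Non-optimality of lattices}
\begin{thm}\label{thm:nonlattice}
Let $d\ge2$ and $d\ne5$. There is $c_d>0$ such that, for all sufficiently large $k$,
\[
k-\delta^k\le k^{-c_d}\big(k-\delta^k_{\mathrm{lat}}\big)\qquad\text{and}\qquad\vartheta^k-k\le k^{-c_d}\big(\vartheta^k_{\mathrm{lat}}-k\big).
\]
Moreover, $\delta^k>\delta^k_{\mathrm{lat}}$ and $\vartheta^k<\vartheta^k_{\mathrm{lat}}$ for these $k$. In the plane, any $c_2<1/52$ is admissible.
\end{thm}
\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:lattice}, the lattice gaps are positive and the inequalities hold for any $c_d<\beta_d-\alpha_d$. If $d\not\equiv1\pmod4$, this difference is positive by \eqref{eq:alpha}, and for $d=2$ it equals $1/4-3/13=1/52$. If $d\equiv1\pmod4$, then
\[
\beta_d-\alpha_d=\frac{d(d-7)}{2(4d^2-2d+1)(d^2+2d-2)},
\]
which is positive for $d\ge9$.
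\end{proof}

\begin{rem}
For $d=5$ we have $\alpha_5=36/91$ and $\beta_5=13/33$, so that $\beta_5<\alpha_5<2/5$. Theorem~\ref{thm:main} still improves on the exponent $(d-1)/(2d)$, but our bounds do not separate lattices from general arrangements in this dimension.
\end{rem}

\subsection{Mean discrepancy for translates of one ball}
The one-sided bound also controls the mean absolute error.

\begin{coro}
Let $d\ge2$ and $\ep>0$. For all sufficiently large $k$ there is a periodic set $X\subset\R^d$ for which $M_X$ has mean $T\sim k$ and $|M_X-T|$ has mean at most $2k^{\alpha_d+\ep}$.
\end{coro}
\begin{proof}
We may assume $\alpha_d+\ep<1$. Take the packing of Theorem~\ref{thm:main}. Almost everywhere $|M_X-T|\le(k-M_X)+(k-T)$, and the right-hand side has mean $2(k-T)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have shown that multiple packings and coverings by congruent balls can approach the density $k$ faster, by a power of $k$, than the exponent $(d-1)/(2d)$ would suggest. With the improved lattice bound for $d\equiv1\pmod4$, this shows that lattices have the wrong exponent in every dimension except possibly $5$.

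The comparison with lattices remains open for $d=5$. We have also not determined the true exponent of the gap in any dimension, and we do not claim that $3/13$ is optimal in the plane. The value $\alpha_d$ balances the cost of the correction on $Z$ against the error of random sampling, so a smaller exceptional set or a better choice of points on the sheets would lower it. Finally, it would be interesting to know whether lattices attain the exponent $\beta_d$ when $d\equiv1\pmod4$.

\appendix
\section{}

\begin{proof}[Proof of Lemma~\ref{lem:period}]
By \eqref{eq:bessel} and the simplicity of the zeros, the positive zeros of $F$ are uniformly separated, and for $\rho\ge1$ the number $|F(\rho)|$ is at least a constant times the distance from $\rho$ to these zeros. Hence $\int_r^{r+1}|F|^{-s}\lesssim1$ uniformly in $r\ge1$.

Under the substitution $\rho=|l|/p$, the interval $[p_0,2p_0]$ becomes an interval of length $\asymp|l|$ in $[1,\infty)$, and $|dp/d\rho|\asymp1/|l|$. Since $s<1$,
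\[
\int_{p_0}^{2p_0}\Big(\sum_{l\in\cF}\big|F(|l|/p)\big|^{-1}\Big)^sdp\le\sum_{l\in\cF}\int_{p_0}^{2p_0}\big|F(|l|/p)\big|^{-s}dp\lesssim\#\cF.
\]
Choose $p$ at which the integrand on the left is at most its average.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
For (1), integrate by parts repeatedly, using the identity
\[
e(\lambda\Phi)=\frac{\nabla\Phi\cdot\nabla\big(e(\lambda\Phi)\big)}{2\pi i\lambda|\nabla\Phi|^2}.
\]
This uses the bounds on $\Phi$ only on the support of $\psi$. For (2), write
\[
|I(\lambda)|^2=\iint\psi(\zeta+\eta)\overline{\psi(\zeta)}\,e\big(\lambda[\Phi(\zeta+\eta)-\Phi(\zeta)]\big)\,d\zeta\,d\eta.
\]
On the support of the amplitude, the segment from $\zeta$ to $\zeta+\eta$ lies in the cube. There the function $\zeta\mapsto[\Phi(\zeta+\eta)-\Phi(\zeta)]/|\eta|$ has gradient of length at least $1$. Its derivatives of positive order are bounded in terms of $\nabla^2\Phi$ and the derivatives of $\nabla^2\Phi$. By the argument for (1), the inner integral is $O\big((1+|\lambda||\eta|)^{-n-1}\big)$. Integration in $\eta$ gives $|I(\lambda)|^2\lesssim|\lambda|^{-n}$.
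\end{proof}

\end{document}
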